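\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=$(\roman*)$,wide,labelindent=0pt}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Tc}{\mathcal{T}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
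\newcommand{\rev}[1]{\overleftarrow{#1}}

\title{Non-entropic weak Schr\"odinger bridges:\\
short proofs of duality and of the marginal flow formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hern\'andez and Tangpi studied Schr\"odinger bridges with a general convex
divergence and a weak terminal constraint. We give short proofs of
well-posedness, of convex duality, of the formula for the optimal density, and
of the formula for the flow of marginals. Duality follows from Young's
inequality, Koml\'os' theorem and a single separation argument, with no use of
stochastic control or of weak transport duality. The density and flow formulas
are obtained as originally stated, under fewer hypotheses. The dual formula is
false as originally stated, for two independent reasons. We give
counterexamples, prove the corrected formula in full generality, and identify
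the quantity that the original formula computes.
\end{abstract}

\section{Introduction}

Schr\"odinger's problem asks for the law on path space that has prescribed
initial and terminal marginals and is closest in relative entropy to a
reference diffusion, see L\'eonard \cite{Leo14}. Replacing the entropy by another
convex divergence changes the nature of the solution, whose density may then
vanish on large sets. It also removes the chain rule, on which much of the
entropic theory rests. The purpose of this note is to show that the basic
theory needs no substitute for the chain rule, and very little stochastic
analysis.

\paragraph*{Divergence-regularized OT and weak constraints.}
Given a diffusion law $\P$, a path cost $C$, a divergence $\Ic_\ell$ and a weak
transport cost $\Wc_c$ in the sense of Gozlan, Roberto, Samson and Tetali
\cite{GRST}, Hern\'andez and Tangpi \cite{HT} consider
\begin{equation}\label{eq:primal}
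V_c(\mu_0,\mu_T):=\inf\big\{\E^\Q[C]+\Ic_\ell(\Q|\P):\ \Q_0=\mu_0,\
\Wc_c(\Q_T,\mu_T)=0\big\},
\end{equation}
where $\Q_t$ is the marginal of $\Q$ at time $t$. Their basic theorem
\cite[Theorem 3.1]{HT} asserts well-posedness and duality. From it they derive
the density of the optimizer \cite[Theorem 3.8]{HT} and an equation for its
marginals \cite[Theorem 3.13]{HT}. All references to \cite{HT} are to the
version of December 2025.

\paragraph*{Main results.}
Theorems \ref{thm:dual}, \ref{thm:density} and \ref{thm:flow} below correspond
to these three statements. The last two contain those of \cite{HT}. The first
has to differ, because the dual formula of \cite{HT} fails in two ways. It
encodes $\Wc_c$ as a penalty and not as a constraint
(Example \ref{ex:penalty}), and it presupposes a chain rule at time zero
(Example \ref{ex:chain}). Theorem \ref{thm:dual} repairs both defects without
restricting the data.

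The proof of duality in \cite{HT} turns \eqref{eq:primal} into a control
problem by martingale representation and It\^o's formula, and disintegrates
that problem by a measurable selection of controls. It also invokes the
duality theorems for weak transport and for optimized certainty equivalents,
and refers to another paper for one of the two inequalities. We use none of
this. We optimize over the path law and its coupling with the target
\emph{at the same time}. One application of Koml\'os' theorem then makes both
converge pointwise, so that lower semicontinuity is Fatou's lemma. After
separation, what is left is a problem with free terminal law, which Young's
inequality solves explicitly. This explicit solution is also the density
formula.

The flow formula turns out to be independent of duality. The growth condition
imposed on $\ell^*$ in \cite{HT} forces finite relative entropy, and the formula
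follows by comparing a forward and a backward Riemann sum. We do not revisit
the Schr\"odinger system or the two PDE corollaries of \cite{HT}.

\paragraph*{Related literature.}
Applying the Fenchel--Moreau theorem in the target marginal is a standard
scheme. It is used by Mikami and Thieullen \cite{MT}, in \cite{HT}, and, together
with measurable selection, by Backhoff-Veraguas, Beiglb\"ock and Pammer
\cite{BBP}, whose argument is the closest to Section \ref{sec:dualproof}.
Beiglb\"ock, Pammer, Riess and Schrott \cite{BPRS} extend weak transport duality
to costs that are only measurable in the first variable. Applying Koml\'os'
theorem to kernels is an idea of Balder \cite{Bal}. Lemma \ref{lem:free} is a
conditional form of a computation of Ben-Tal and Teboulle \cite{BT} and Cherny
and Kupper \cite{CK}.

Among recent works, Hasenbichler, Pammer and Thonhauser \cite{HPT} study
infimal convolutions of weak transport problems, which are static analogues of
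the penalized problem \eqref{eq:soft} below. Hern\'andez and Tangpi \cite{HT26}
treat weak terminal constraints for McKean--Vlasov dynamics. Both papers build
on weak transport duality. Jiang, Xu and Zhang \cite{JXZ} study entropic bridges
with transport penalties.

For laws of finite entropy, the flow formula is the duality relation of Nelson
\cite{Nel} and F\"ollmer \cite{Fol}, see also \cite{CCGL}. The ideas in our
proof of it are known: Lemma \ref{lem:drift} is due to L\'eonard \cite{Leo12},
and the comparison of forward and backward sums can be found in \cite{FPS}.

\paragraph*{Organization of the paper.}
Section \ref{sec:problem} sets up the problem, and Section \ref{sec:main}
contains the statements and the counterexamples. Three lemmas are proved in
Section \ref{sec:prelim} and the theorems in Section \ref{sec:proofs}. The
appendix states the three classical theorems that we quote.

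\paragraph*{Frequently used notation.}
Let $\Omega:=C([0,T],\R^m)$, with canonical process $X$ and canonical filtration
$(\mathcal F_t)$. For a law $\Q$ on $\Omega$, $\Q^x$ is its conditional law given
$X_0=x$. We write $\E:=\E^\P$ and $\la\varphi,\rho\ra:=\int\varphi\,\d\rho$, and
we put $0\cdot\infty:=0$.

Fix $p\ge0$ and let $w(y):=1+|y|^p$. The space $C_p$ consists of the continuous
$\varphi:\R^m\to\R$ with $\varphi/w$ bounded. Its elements that are bounded
below form $C_{b,p}$, and $B_{b,p}$ is the Borel analogue of $C_{b,p}$. The set
$\Pc_p$ of probability measures on $\R^m$ that integrate $w$ carries the Polish
topology generated by the maps $\la\varphi,\cdot\ra$, $\varphi\in C_p$. This is
the $p$-Wasserstein topology if $p\ge1$. The value $p=0$ gives weak convergence
and bounded potentials.

\section{Problem statement}\label{sec:problem}

The reference measure $\P$ is the law of a weak solution of
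\[
\d X_t=b(t,X_{\cdot\wedge t})\,\d t+\d W_t,\qquad \P_0=\nu_0 .
\]
The dynamics matter only for Theorem \ref{thm:flow}. Elsewhere $\P$ can be any
probability measure on $\Omega$. We set $\Ic_\ell(\Q|\P):=\E[\ell(\d\Q/\d\P)]$ if
$\Q\ll\P$, and $\Ic_\ell(\Q|\P):=\infty$ otherwise.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $\ell:[0,\infty)\to[0,\infty)$ is continuous and strictly convex,
$\ell(1)=0$, and $\ell(z)/z\to\infty$ as $z\to\infty$.
\item $c:\R^m\times\Pc_p\to[0,\infty]$ is Borel, and each $c(x,\cdot)$ is convex
and lower semicontinuous.
\item $C:\Omega\to\R$ is Borel and bounded below.
\item $\mu_T\in\Pc_p$ and $\Ic_\ell(\mu_0|\nu_0)<\infty$. We write
$h:=\d\mu_0/\d\nu_0$.
\end{enumerate}
\end{assumption}

In \cite{HT} it is also assumed that $\ell$ is smooth, that $\ell^*$ satisfies a
growth condition, and that $c$ is jointly lower semicontinuous with growth of
order $p$. As in the examples of \cite{HT}, $\ell$ is taken to be infinite on
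$(-\infty,0)$, so that $\ell^*(s)=\sup_{z\ge0}(sz-\ell(z))$. By $(i)$, $\ell^*$ is
finite, nondecreasing and $C^1$, and $g:=(\ell^*)'$ is nondecreasing with limits
$0$ at $-\infty$ and $\infty$ at $\infty$. With $\ell^*(-\infty):=-\ell(0)$ and
$g(-\infty):=0$, Young's inequality reads, for $z\ge0$ and
$s\in[-\infty,\infty)$,
\begin{equation}\label{eq:young}
\ell(z)-sz\ge-\ell^*(s),\qquad\text{with equality if }z=g(s).
\end{equation}

\paragraph*{Weak targets.}
Write $\Pi(\mu,\eta)$ for the set of couplings, and $\pi_x$ for the
disintegration of $\pi$ over its first marginal. For $\eta\in\Pc_p$ and
$\varphi\in B_{b,p}$, let
\[
\Wc_c(\mu,\eta):=\inf_{\pi\in\Pi(\mu,\eta)}\int c(x,\pi_x)\,\mu(\d x),\qquad
Q_c\varphi(x):=\inf_{\rho\in\Pc_p}\big(c(x,\rho)+\la\varphi,\rho\ra\big).
\]
The function $Q_c\varphi$ is bounded below, and it is universally measurable by
Theorem \ref{thm:sel}. The constraint in \eqref{eq:primal} depends on $c$ through
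its zero set. Accordingly, let $\bar c:=0$ on $\{c=0\}$ and $\bar c:=\infty$
elsewhere. Then $\bar c$ also satisfies Assumption \ref{ass}$(ii)$, and
\[
Q_{\bar c}\varphi(x)=\inf\{\la\varphi,\rho\ra:\ c(x,\rho)=0\}.
\]
For the total variation and Wasserstein costs, $Q_{\bar c}\varphi=\varphi$.

\paragraph*{The non-entropic transport problem.}
Let $\Pc(\mu_0)$ be the set of laws $\Q$ on $\Omega$ with $\Q_0=\mu_0$, and let
$\Pc_c(\mu_0,\mu_T)$ be its subset on which $\Wc_c(\Q_T,\mu_T)=0$. Problem
\eqref{eq:primal} is the minimization over $\Pc_c(\mu_0,\mu_T)$ of
\[
J(\Q):=\E^\Q[C]+\Ic_\ell(\Q|\P).
\]
We abbreviate its value to $V_c$.

\section{Main results and examples}\label{sec:main}

\subsection{Duality and the optimal plan}

For $G:\Omega\to(-\infty,\infty]$ universally measurable and bounded below, put
\begin{equation}\label{eq:Lambda}
\Lambda(G):=\int\sup_{r\in\R}\Big(-r\,h(x)-\E^{\P^x}\big[\ell^*(-G-r)\big]\Big)\,
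\nu_0(\d x).
\end{equation}
The integrand is bounded below, as the choice $r=0$ shows.

\begin{theorem}\label{thm:dual}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item If $V_c<\infty$, then \eqref{eq:primal} has a unique optimizer $\Q^\star$.
\item Whether or not $V_c$ is finite,
\begin{equation}\label{eq:hard}
V_c=\sup_{\varphi\in C_{b,p}}
\Big(\Lambda\big(C+Q_{\bar c}\varphi(X_T)\big)-\la\varphi,\mu_T\ra\Big).
\end{equation}
\item With $Q_c$ in place of $Q_{\bar c}$, the supremum is the value of the
penalized problem:
\begin{equation}\label{eq:soft}
\min_{\Q\in\Pc(\mu_0)}\Big(J(\Q)+\Wc_c(\Q_T,\mu_T)\Big)
=\sup_{\varphi\in C_{b,p}}
\Big(\Lambda\big(C+Q_c\varphi(X_T)\big)-\la\varphi,\mu_T\ra\Big).
\end{equation}
\end{enumerate}
\end{theorem}

If $V_c=\infty$, every admissible law is optimal. Finiteness is therefore
needed for uniqueness, and it is implicit in \cite{HT} whenever $\Q^\star$
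appears.

\begin{remark}[The dual formula of \cite{HT}]\label{rem:compare}
With $\Phi_P(\xi):=\inf_{r\in\R}(\E^P[\ell^*(\xi-r)]+r)$ and
\[
\Psi(G):=-\int\Phi_{\P^x}(-G)\,\mu_0(\d x)+\Ic_\ell(\mu_0|\nu_0),
\]
the formula in \cite[Theorem 3.1]{HT} is
\begin{equation}\label{eq:printed}
V_c\overset{?}{=}\sup_{\varphi\in C_{b,p}}
\Big(\Psi\big(C+Q_c\varphi(X_T)\big)-\la\varphi,\mu_T\ra\Big).
\end{equation}
Let $\widetilde\P:=h(X_0)\,\P$, and let $\widetilde\Lambda$ be \eqref{eq:Lambda}
for the reference measure $\widetilde\P$. Its initial law is $\mu_0$ and its
conditional laws are the $\P^x$. Hence, for $\Q\in\Pc(\mu_0)$,
\begin{equation}\label{eq:tilde}
\Psi(G)=\widetilde\Lambda(G)+\Ic_\ell(\mu_0|\nu_0),\qquad
\Ic_\ell(\Q|\widetilde\P)=\int\Ic_\ell(\Q^x|\P^x)\,\mu_0(\d x).
\end{equation}
By \eqref{eq:soft} for $\widetilde\P$, the right side of \eqref{eq:printed} is
always equal to
\[
\Ic_\ell(\mu_0|\nu_0)+\min_{\Q\in\Pc(\mu_0)}
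\Big(\E^\Q[C]+\Ic_\ell(\Q|\widetilde\P)+\Wc_c(\Q_T,\mu_T)\Big).
\]
We have $\Psi=\Lambda$ if $\mu_0=\nu_0$, and also, by direct computation, if
$\ell(z)=z\log z-z+1$. In these cases \eqref{eq:hard} is exactly
\eqref{eq:printed} with $Q_c$ read as $Q_{\bar c}$.
\end{remark}

As in \cite{HT}, call $\Ic_\ell$ \emph{superadditive} if
$\Ic_\ell(\Q|\P)\ge\Ic_\ell(\mu_0|\nu_0)+\Ic_\ell(\Q|\widetilde\P)$ for all
$\Q\in\Pc(\mu_0)$. This holds trivially when $\mu_0=\nu_0$.

\begin{theorem}\label{thm:density}
Let Assumption \ref{ass} hold and let $V_c<\infty$. Take $\varphi\in B_{b,p}$ and
$\gamma\in\{c,\bar c\}$, and put $G:=C+Q_\gamma\varphi(X_T)$.
\begin{enumerate}
\item If $V_c=\Lambda(G)-\la\varphi,\mu_T\ra$, then for some Borel
$\psi:\R^m\to\R$ the density of $\Q^\star$ with respect to $\P$ is
\begin{equation}\label{eq:density}
\one_{\{h(X_0)>0\}}\;g\big(-G-\psi(X_0)\big).
\end{equation}
Conversely, if $\Q\in\Pc_c(\mu_0,\mu_T)$ has a density of this form and
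$\E^\Q[Q_\gamma\varphi(X_T)]=\la\varphi,\mu_T\ra$, then $\Q=\Q^\star$ and
$V_c=\Lambda(G)-\la\varphi,\mu_T\ra$.
\item If $\Ic_\ell$ is superadditive and $V_c=\Psi(G)-\la\varphi,\mu_T\ra$, then
for some Borel $\psi:\R^m\to\R$,
\[
\frac{\d\Q^\star}{\d\P}=h(X_0)\;g\big(-G-\psi(X_0)\big).
\]
\end{enumerate}
\end{theorem}

The equality assumed in $(ii)$ is what dual optimality means in \cite{HT}, see
Theorem 3.6 and the proof of Theorem 3.8 there. Thus $(ii)$ is
\cite[Theorem 3.8]{HT}, without its integrability condition and without the
equivalence of the law of $(X_0,X_T)$ to $\mu_0\otimes\mu_T$. Part $(i)$ needs no
additivity property at all.

\subsection{Flows of marginals}

Let $\Tc(\omega):=\omega_{T-\cdot}$ and $\rev\Q:=\Q\circ\Tc^{-1}$. As in
\cite[Section 3.2]{HT}, the reference is now a stationary reversible gradient
diffusion:
\begin{equation}\label{eq:rev}
b(t,X_{\cdot\wedge t})=-\tfrac12\nabla U(X_t),\quad U\in C^1(\R^m),\qquad
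\nu_0\propto e^{-U(x)}\d x,\qquad\rev\P=\P .
\end{equation}
We also use the case $r=1$ of the growth condition in
\cite[Assumption 2.1]{HT}: for some $\theta>1$ and $s_0>0$,
\begin{equation}\label{eq:growth}
\ell^*(s+1)\le\theta\,\ell^*(s)\qquad\text{for all }s\ge s_0 .
\end{equation}

\begin{theorem}\label{thm:flow}
Let Assumption \ref{ass}, \eqref{eq:rev} and \eqref{eq:growth} hold, and let
$V_c<\infty$. There are predictable processes
$\alpha^\star\in L^2(\d t\otimes\Q^\star)$ and
$\rev\alpha\in L^2(\d t\otimes\rev{\Q^\star})$ such that
$W-\int_0^\cdot\alpha^\star_t\d t$ and $W-\int_0^\cdot\rev\alpha_t\d t$ are Brownian
motions under $\Q^\star$ and $\rev{\Q^\star}$, respectively. Each $\Q^\star_t$ has
a Lebesgue density $q_t$, which lies in $W^{1,1}_{\rm loc}$ for almost every $t$,
and with $\nabla\log q_t:=\nabla q_t/q_t$,
\begin{equation}\label{eq:flow}
\E^{\Q^\star}\big[\alpha^\star_t+\rev\alpha_{T-t}\circ\Tc\,\big|\,X_t=x\big]
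-\nabla U(x)=\nabla\log q_t(x),\qquad\d t\otimes\d\Q^\star_t\text{-a.e.}
\end{equation}
If $C=0$ and the terminal constraint is $\Q_T=\mu_T$, then $\rev{\Q^\star}$ is the
optimal bridge from $\mu_T$ to $\mu_0$.
\end{theorem}

This contains \cite[Theorem 3.13]{HT}. Formula \eqref{eq:flow} requires neither
dual optimizers nor superadditivity, and it holds for all $C$ and $c$.

\subsection{Examples}

Both examples satisfy \cite[Assumption 2.1]{HT}. In both, $m=T=p=1$, $b=0$ and
$\nu_0=\mathcal N(0,1)$.

\begin{example}[$Q_c$ must be replaced by $Q_{\bar c}$]\label{ex:penalty}
Take $\ell(z)=z\log z-z+1$, $C=0$, $\mu_0=\nu_0$, $\mu_T=\mathcal N(3,2)$ and
$c(x,\rho)=\int|x-y|\rho(\d y)$. The constraint is $\Q_1=\mu_T$. Put
$S:=3(X_1-X_0)-9/2$, so that $\E[e^S]=1$. By \eqref{eq:young}, every admissible
$\Q$ satisfies $J(\Q)\ge\E^\Q[S]=9/2$. The law $e^S\P$ of Brownian motion with
drift $3$ is admissible and attains this bound, so $V_c=9/2$.

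On the other hand, $\ell^*(s)\ge s$ gives $\Psi(G)\le\E[G]$, and
$Q_c\varphi(x)\le3+\varphi(x+3)$. Since $X_1+3$ has law $\mu_T$ under $\P$, the
right side of \eqref{eq:printed} is at most $3$.

The total variation cost gives the same constraint. For it,
$Q_c\varphi\le1+\inf\varphi$, so the right side of \eqref{eq:printed} is at most
$1$. The identity $Q_c\varphi=\varphi$ of \cite[Lemma A.3]{HT} thus holds for
$\bar c$ but not for $c$. Finally, by Theorem \ref{thm:density}$(i)$, a potential
attaining \eqref{eq:hard} would equal $-3y$ plus a constant almost everywhere,
and so would not be bounded below. Hence dual attainment in $B_{b,p}$
\cite[Theorem 3.6]{HT} fails with either transform.
\end{example}

\begin{example}[$\Psi$ must be replaced by $\Lambda$]\label{ex:chain}
Take $\ell(z)=(z-1)^2/2$, so that $g(s)=(1+s)^+$. Let $h=2\cdot\one_{(0,\infty)}$,
$C=\operatorname{sign}(X_1-X_0)$ and $c=\bar c=0$, with any $\mu_T\in\Pc_1$. There
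is no terminal constraint, and $Q_c\varphi=\inf\varphi$. The right side of
\eqref{eq:printed} is therefore $\Psi(C)$.

By Lemma \ref{lem:free} below, the optimal density is $\one_{\{X_0>0\}}(2-C)$,
which gives $V_c=-\frac12+\frac34=\frac14$. For the reference $\widetilde\P$, the
same lemma gives the density $1-C$ and $\widetilde\Lambda(C)=-\frac12$. As
$\Ic_\ell(\mu_0|\nu_0)=\frac12$, we get $\Psi(C)=0\ne V_c$.
\end{example}

\section{Preliminaries}\label{sec:prelim}

Assumption \ref{ass} is in force from now on. We first solve the problem with
no terminal constraint.

\begin{lemma}\label{lem:free}
Let $G:\Omega\to(-\infty,\infty]$ be universally measurable and bounded below.
Then
\[
\Lambda(G)=\inf_{\Q\in\Pc(\mu_0)}\big(\E^\Q[G]+\Ic_\ell(\Q|\P)\big).
\]
Any $\Q\in\Pc(\mu_0)$ with a density of the form \eqref{eq:density} is a
minimizer. If $\Lambda(G)<\infty$, such a $\Q$ exists and is the only minimizer.
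\end{lemma}

\begin{proof}
After a change on a $\P$-null set, $G$ is Borel. A function $Z\ge0$ is the
density of an element of $\Pc(\mu_0)$ exactly when $\E^{\P^x}[Z]=h(x)$ for
$\nu_0$-almost every $x$. For such $Z$ and $x$, \eqref{eq:young} with $s=-G-r$
gives
\begin{equation}\label{eq:pointwise}
\E^{\P^x}[ZG+\ell(Z)]\ge-r\,h(x)-\E^{\P^x}[\ell^*(-G-r)],\qquad r\in\R .
\end{equation}
Taking the supremum in $r$ and integrating, we see that the infimum is at least
$\Lambda(G)$. Suppose that $Z$ has the form \eqref{eq:density}. Where $h(x)>0$,
\eqref{eq:pointwise} is an equality at $r=\psi(x)$. Where $h(x)=0$, its left
side is $\ell(0)$ and its right side tends to $\ell(0)$ as $r\to\infty$. So $Z$
has cost $\Lambda(G)$.

It remains to construct $\psi$ when $\Lambda(G)<\infty$. If $h(x)>0$ and
$G=\infty$ $\P^x$-almost surely, the integrand in \eqref{eq:Lambda} is infinite,
so such $x$ form a $\nu_0$-null set. For every other $x$ with $h(x)>0$, the
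function $k_x(r):=\E^{\P^x}[g(-G-r)]$ is finite and continuous, because $G$ is
bounded below. It is nonincreasing, with limits $\infty$ and $0$. Let $\psi(x)$
be the smallest solution of $k_x(r)=h(x)$, and let $\psi:=0$ at the remaining
points. Since $\psi(x)\le r$ is equivalent to $k_x(r)\le h(x)$, $\psi$ is Borel,
and \eqref{eq:density} is the density of an element of $\Pc(\mu_0)$. Uniqueness
follows from the strict convexity of $\ell$.
\end{proof}

A \emph{plan with target $\eta\in\Pc_p$} is a pair $(\Q,\pi)$ with
$\Q\in\Pc(\mu_0)$, $\Q\ll\P$ and $\pi\in\Pi(\Q_T,\eta)$. Write $Z:=\d\Q/\d\P$,
$z:=\d\Q_T/\d\P_T$ and $\kappa_x:=z(x)\pi_x$, so that
$\pi(\d x,\d y)=\P_T(\d x)\kappa_x(\d y)$. The cost of the plan is
\begin{equation}\label{eq:K}
K(\Q,\pi):=J(\Q)+\int c(x,\pi_x)\,\Q_T(\d x)
=\E[ZC+\ell(Z)]+\int z(x)\,c\Big(x,\frac{\kappa_x}{z(x)}\Big)\P_T(\d x).
\end{equation}
The triple $(Z,z,\kappa)$ is affine in the plan, and
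$(z,\kappa)\mapsto z\,c(x,\kappa/z)$ is convex because $c(x,\cdot)$ is. Hence $K$
is convex.

\begin{lemma}\label{lem:closure}
Let $(\Q^n,\pi^n)$ be plans with bounded costs, whose targets $\eta^n$ converge
to $\eta$ in $\Pc_p$. There is a plan $(\Q,\pi)$ with target $\eta$ such that
$K(\Q,\pi)\le\limsup_nK(\Q^n,\pi^n)$. If all $\Q^n$ are equal, one can take
$\Q=\Q^1$.
\end{lemma}

\begin{proof}
Adding a constant, we assume $C\ge0$. Let $D$ be a countable uniformly dense
subset of $C_c(\R^m)$. The sequence $Z^n$ is bounded in $L^1(\P)$, and for
$f\in D\cup\{w\}$ the sequence $x\mapsto\la f,\kappa^n_x\ra$ is bounded in
$L^1(\P_T)$. Replace the plans by the Ces\`aro means of a subsequence. By Theorem
\ref{thm:komlos}, we can arrange that all these sequences converge almost
everywhere to finite limits. By convexity, the hypotheses are preserved and the
upper limit of the costs does not increase.

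As $\E[\ell(Z^n)]$ is bounded and $\ell$ is superlinear, $(Z^n)$ is uniformly
integrable. It therefore converges in $L^1(\P)$ to the density $Z$ of some
$\Q\in\Pc(\mu_0)$, which is $\Q^1$ if all $\Q^n$ are equal. Consequently
$z^n\to z:=\d\Q_T/\d\P_T$ in $L^1(\P_T)$.

For almost every $x$, the measures $\kappa^n_x$ have bounded masses, since
$w\ge1$, and so converge vaguely to a finite measure $\kappa_x$. Put
$\pi(\d x,\d y):=\P_T(\d x)\kappa_x(\d y)$. For $f\in C_c(\R^m)$, the bound
$|\la f,\kappa^n_x\ra|\le\|f\|_\infty z^n(x)$ gives uniform integrability, whence
$\int\la f,\kappa_x\ra\P_T(\d x)=\lim_n\la f,\eta^n\ra=\la f,\eta\ra$. Thus the
second marginal of $\pi$ is $\eta$. By vague convergence and Fatou's lemma,
\[
\la w,\eta\ra=\int\la w,\kappa_x\ra\,\P_T(\d x)
\le\int\lim_n\la w,\kappa^n_x\ra\,\P_T(\d x)
\le\lim_n\la w,\eta^n\ra=\la w,\eta\ra .
\]
The first inequality holds pointwise, so
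$\la w,\kappa^n_x\ra\to\la w,\kappa_x\ra$ for almost every $x$. For such $x$ we
get $\la f,\kappa^n_x\ra\to\la f,\kappa_x\ra$ for all $f\in C_p$, by applying
vague lower semicontinuity to the nonnegative functions
$\|f/w\|_\infty w\pm f$.

The choice $f=1$ shows that $\kappa_x$ has mass $z(x)$, so $(\Q,\pi)$ is a plan.
Moreover, for almost every $x$ with $z(x)>0$, we have $z^n(x)\to z(x)$ and
$\pi^n_x\to\pi_x$ in $\Pc_p$. Fatou's lemma in \eqref{eq:K} and the lower
semicontinuity of $c(x,\cdot)$ finish the proof.
\end{proof}

The last lemma, from \cite{Leo12}, is used only for Theorem \ref{thm:flow}.

\begin{lemma}\label{lem:drift}
Let $\Q=Z\P$ be a probability measure with $H:=\E[Z\log Z]<\infty$. There is a
predictable $\alpha\in L^2(\d t\otimes\Q)$ such that, for all bounded
predictable $u$,
\begin{equation}\label{eq:drift}
\E^\Q\Big[\int_0^Tu_t\cdot\d W_t\Big]=\E^\Q\Big[\int_0^Tu_t\cdot\alpha_t\,\d t\Big].
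\end{equation}
Moreover, $W-\int_0^\cdot\alpha_t\d t$ is a $\Q$-Brownian motion.
\end{lemma}

\begin{proof}
Let $M:=\int_0^Tu_t\cdot\d W_t$. We use the inequality $Zs\le Z\log Z-Z+e^s$
twice. With $s=|M|$, it shows that $M\in L^1(\Q)$. With
$s=\lambda M-\frac{\lambda^2}2\int_0^T|u_t|^2\d t$, for which $\E[e^s]=1$, it
gives
\[
\lambda\,\E^\Q[M]\le H+\tfrac{\lambda^2}2\|u\|^2_{L^2(\d t\otimes\Q)},\qquad
\lambda\in\R .
\]
Hence $|\E^\Q[M]|\le\sqrt{2H}\,\|u\|_{L^2(\d t\otimes\Q)}$, and the Riesz
representation theorem provides $\alpha$. Testing \eqref{eq:drift} with
$u=\one_A\one_{(t_1,t_2]}e_i$, $A\in\mathcal F_{t_1}$, shows that
$W-\int_0^\cdot\alpha_t\d t$ is a $\Q$-martingale. Its quadratic variation is that
of $W$, so L\'evy's characterization applies.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Existence, uniqueness and convex duality}\label{sec:dualproof}

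\begin{proof}[Proof of Theorem \ref{thm:dual}]
We begin with $(iii)$. For $\eta\in\Pc_p$, let $F(\eta)$ be the infimum of $K$
over the plans with target $\eta$, that is,
\[
F(\eta)=\inf_{\Q\in\Pc(\mu_0)}\big(J(\Q)+\Wc_c(\Q_T,\eta)\big).
\]
The function $F$ is convex and bounded below. By Lemma \ref{lem:closure}, it is
lower semicontinuous, and the infimum is attained.

Let $\varphi\in B_{b,p}$. Integrating
$Q_c\varphi(x)\le c(x,\pi_x)+\la\varphi,\pi_x\ra$ and minimizing over
$\pi\in\Pi(\Q_T,\mu_T)$, we get
\begin{equation}\label{eq:weak}
\E^\Q[Q_c\varphi(X_T)]\le\Wc_c(\Q_T,\mu_T)+\la\varphi,\mu_T\ra .
\end{equation}
With Lemma \ref{lem:free}, this is the inequality $\ge$ in \eqref{eq:soft}.

For the converse, fix a real number $a<F(\mu_T)$. By Theorem \ref{thm:FM}, some
$\varphi\in C_p$ satisfies
\begin{equation}\label{eq:sep}
\inf_{\eta\in\Pc_p}\big(F(\eta)+\la\varphi,\eta\ra\big)>a+\la\varphi,\mu_T\ra .
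\end{equation}
Replacing $\varphi$ by $\max(\varphi,w-k)$ does not decrease the left side, and
changes the right side by an amount that vanishes as $k\to\infty$. So we may
assume that $\varphi\ge w-k$ for some $k$. In particular, $\varphi\in C_{b,p}$.

Put $G:=C+Q_c\varphi(X_T)$, and take $\varepsilon>0$ and $\Q\in\Pc(\mu_0)$ with
$\E^\Q[G]+\Ic_\ell(\Q|\P)<\infty$. Theorem \ref{thm:sel} gives a kernel
$x\mapsto\pi_x\in\Pc_p$ with
\[
c(x,\pi_x)+\la\varphi,\pi_x\ra\le Q_c\varphi(x)+\varepsilon,\qquad
\Q_T\text{-a.e.}
\]
The measure $\eta:=\int\pi_x\,\Q_T(\d x)$ has $\la\varphi,\eta\ra<\infty$, and so
it belongs to $\Pc_p$ because $\varphi\ge w-k$. The kernel therefore defines a
plan with target $\eta$, and
\[
F(\eta)+\la\varphi,\eta\ra\le\E^\Q[G]+\Ic_\ell(\Q|\P)+\varepsilon .
\]
By Lemma \ref{lem:free}, the left side of \eqref{eq:sep} is at most $\Lambda(G)$.
Hence $\Lambda(G)-\la\varphi,\mu_T\ra>a$, which proves $(iii)$.

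We now apply $(iii)$ to $\bar c$. The value $\Wc_{\bar c}(\Q_T,\mu_T)$ is $0$ if
some coupling has zero $c$-cost, and is $\infty$ otherwise. If $J(\Q)<\infty$,
Lemma \ref{lem:closure} with $\Q^n=\Q$ shows that such a coupling exists exactly
when $\Wc_c(\Q_T,\mu_T)=0$. So for $\bar c$ the left side of \eqref{eq:soft} is
Problem \eqref{eq:primal}. This gives $(ii)$ and the existence in $(i)$. If two
optimal plans had different path laws, their average would cost strictly less,
since $\ell$ is strictly convex. This gives uniqueness.
\end{proof}

\subsection{Dual characterization of primal optimizers}

\begin{proof}[Proof of Theorem \ref{thm:density}]
We have just seen that $\Wc_\gamma(\Q^\star_T,\mu_T)=0$ for both choices of
$\gamma$. Hence \eqref{eq:weak} for $\gamma$ and Lemma \ref{lem:free} give
\begin{equation}\label{eq:chain}
V_c+\la\varphi,\mu_T\ra\ge\E^{\Q^\star}[G]+\Ic_\ell(\Q^\star|\P)\ge\Lambda(G).
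\end{equation}

$(i)$ If the two ends of \eqref{eq:chain} agree, then $\Q^\star$ is the minimizer
in Lemma \ref{lem:free}, and its density is \eqref{eq:density}. For $\Q$ as in
the converse, the same lemma gives $J(\Q)+\la\varphi,\mu_T\ra=\Lambda(G)$. By
\eqref{eq:chain}, $J(\Q)\le V_c$, so that $\Q=\Q^\star$ and equality holds.

$(ii)$ Combine the first inequality in \eqref{eq:chain} with superadditivity,
Lemma \ref{lem:free} for $\widetilde\P$, and \eqref{eq:tilde}:
\[
V_c+\la\varphi,\mu_T\ra
\ge\E^{\Q^\star}[G]+\Ic_\ell(\Q^\star|\widetilde\P)+\Ic_\ell(\mu_0|\nu_0)
\ge\Psi(G).
\]
The two ends agree, so $\Q^\star$ is the minimizer in Lemma \ref{lem:free} for
$\widetilde\P$. Thus $\d\Q^\star/\d\widetilde\P=g(-G-\psi(X_0))$, and we multiply
by $\d\widetilde\P/\d\P=h(X_0)$.
\end{proof}

\subsection{Characterization of the marginals}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Iterating \eqref{eq:growth} gives $\ell^*(s)\le A\theta^s$ for all $s\ge0$ and some
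$A>0$. For $z\ge1$, the choice $s=\log z/\log\theta$ in \eqref{eq:young} yields
\[
z\log z\le(\ell(z)+Az)\log\theta,
\]
and this is obvious for $z<1$. So $\Q^\star$ has finite entropy relative to $\P$.
By reversibility, $\d\rev{\Q^\star}/\d\P=(\d\Q^\star/\d\P)\circ\Tc$ has the same
entropy. Let $\alpha^\star$ and $\rev\alpha$ be the drifts that Lemma
\ref{lem:drift} provides for these two laws. The density $q_t$ exists because
$\Q^\star_t\ll\P_t=\nu_0$.

Let $f\in C_c^\infty((0,T)\times\R^m)$. Along uniform partitions, time reversal
turns the left-point Riemann sums of $\int f(T-t,X_t)\,\d X_t$ into minus the
right-point sums of $\int f(t,X_t)\,\d X_t$. Right-point sums exceed left-point
sums by $\sum\Delta f\,\Delta X$, which tends in probability to
$\int_0^T\nabla f(t,X_t)\,\d t$. As $\Tc$ preserves $\P$, we may pass to the limit
in all the sums. Using $\d W_t=\d X_t+\frac12\nabla U(X_t)\d t$, we obtain
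\[
\int_0^Tf(t,X_t)\,\d W_t+\Big(\int_0^Tf(T-t,X_t)\,\d W_t\Big)\circ\Tc
=\int_0^T(f\,\nabla U-\nabla f)(t,X_t)\,\d t,\qquad\P\text{-a.s.}
\]
Take expectations under $\Q^\star$. Apply \eqref{eq:drift} for $\Q^\star$ to the
first term and for $\rev{\Q^\star}$ to the second. This gives
\[
\E^{\Q^\star}\Big[\int_0^Tf(t,X_t)
\big(\alpha^\star_t+\rev\alpha_{T-t}\circ\Tc-\nabla U(X_t)\big)\d t\Big]
=-\int_0^T\!\!\int\nabla f(t,x)\,q_t(x)\,\d x\,\d t .
\]
Let $\beta_t(x)$ denote the left side of \eqref{eq:flow}. The function
$\beta_t(x)q_t(x)$ is locally integrable, and the last identity says that it is
the distributional gradient of $q_t(x)$ in $x$. Testing with products of a
function of $t$ and a member of a countable dense family of functions of $x$, we
get $\nabla q_t=\beta_tq_t$ for almost every $t$. This is \eqref{eq:flow}.

Finally, $\Q\mapsto\rev\Q$ preserves $\Ic_\ell(\cdot|\P)$ and exchanges the two
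endpoint marginals, which proves the last assertion.
\end{proof}

\appendix
\section{Appendix}

Besides textbook measure theory and stochastic calculus, the proofs use the
following three theorems.

\begin{theorem}[Koml\'os \cite{Kom}]\label{thm:komlos}
A sequence bounded in $L^1$ of a probability space has a subsequence all of
whose further subsequences have Ces\`aro means that converge almost everywhere
to an integrable limit. By a diagonal argument, one subsequence serves for
countably many such sequences.
\end{theorem}

\begin{theorem}[Fenchel--Moreau {\cite[Theorem 2.3.3]{Zal}}]\label{thm:FM}
If $F:\Pc_p\to(-\infty,\infty]$ is convex and lower semicontinuous, then for all
$\mu\in\Pc_p$,
\[
F(\mu)=\sup_{\varphi\in C_p}\ \inf_{\eta\in\Pc_p}
\big(F(\eta)+\la\varphi,\eta\ra-\la\varphi,\mu\ra\big).
\]
\end{theorem}

This is the usual biconjugation theorem on the linear span of $\Pc_p$, with the
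weak topology induced by $C_p$. The set $\Pc_p$ is closed and convex in that
space, and $F$ is extended by $\infty$. The case $F\equiv\infty$ is trivial.

\begin{theorem}[Measurable selection {\cite[Propositions 7.47 and 7.50]{BS}}]
\label{thm:sel}
Let $E,E'$ be Polish spaces, and let $u:E\times E'\to(-\infty,\infty]$ be Borel
and bounded below. Then $v(x):=\inf_yu(x,y)$ is universally measurable. For each
$\varepsilon>0$, there is a universally measurable $\sigma:E\to E'$ with
$u(x,\sigma(x))\le v(x)+\varepsilon$ for all $x$. In particular, $\sigma$ agrees
with a Borel map almost everywhere for any given probability measure on $E$.
\end{theorem}

\begin{thebibliography}{99}\small

\bibitem{BBP} J.~Backhoff-Veraguas, M.~Beiglb\"ock and G.~Pammer. Existence,
duality, and cyclical monotonicity for weak transport costs. \emph{Calc. Var.
Partial Differential Equations} 58:203, 2019.

\bibitem{Bal} E.~J.~Balder. New sequential compactness results for spaces of
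scalarly integrable functions. \emph{J. Math. Anal. Appl.} 151:1--16, 1990.

\bibitem{BPRS} M.~Beiglb\"ock, G.~Pammer, L.~Riess and S.~Schrott. The fundamental
theorem of weak optimal transport. arXiv:2501.16316, 2025.

\bibitem{BT} A.~Ben-Tal and M.~Teboulle. An old-new concept of convex risk
measures: the optimized certainty equivalent. \emph{Math. Finance} 17:449--476,
2007.

\bibitem{BS} D.~P.~Bertsekas and S.~E.~Shreve. \emph{Stochastic Optimal Control:
The Discrete Time Case}. Academic Press, 1978.

\bibitem{CCGL} P.~Cattiaux, G.~Conforti, I.~Gentil and C.~L\'eonard. Time reversal
of diffusion processes under a finite entropy condition. \emph{Ann. Inst. Henri
Poincar\'e Probab. Stat.} 59:1844--1881, 2023.

\bibitem{CK} A.~Cherny and M.~Kupper. Divergence utilities. Preprint, 2007.

\bibitem{Fol} H.~F\"ollmer. Time reversal on Wiener space. In \emph{Stochastic
Processes, Mathematics and Physics}, Lecture Notes in Math. 1158, pages
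119--129. Springer, 1986.

\bibitem{FPS} H.~F\"ollmer, P.~Protter and A.~N.~Shiryaev. Quadratic covariation
and an extension of It\^o's formula. \emph{Bernoulli} 1:149--169, 1995.

\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M.~Samson and P.~Tetali. Kantorovich
duality for general transport costs and applications. \emph{J. Funct. Anal.}
273:3327--3405, 2017.

\bibitem{HPT} M.~Hasenbichler, G.~Pammer and S.~Thonhauser. A weak transport
approach to the Schr\"odinger--Bass bridge. arXiv:2604.02312, 2026.

\bibitem{HT} C.~Hern\'andez and L.~Tangpi. Marginal flows of non-entropic weak
Schr\"odinger bridges. arXiv:2512.21261, 2025.

\bibitem{HT26} C.~Hern\'andez and L.~Tangpi. Optimal transportation under
McKean--Vlasov dynamics. arXiv:2610.17626, 2026.

\bibitem{JXZ} Y.~Jiang, R.~Xu and L.~Zhang. Schr\"odinger bridge with transport
relaxation. arXiv:2602.08118, 2026.

\bibitem{Kom} J.~Koml\'os. A generalization of a problem of Steinhaus. \emph{Acta
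Math. Acad. Sci. Hungar.} 18:217--229, 1967.

\bibitem{Leo12} C.~L\'eonard. Girsanov theory under a finite entropy condition. In
\emph{S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Math. 2046, pages
429--465. Springer, 2012.

\bibitem{Leo14} C.~L\'eonard. A survey of the Schr\"odinger problem and some of its
connections with optimal transport. \emph{Discrete Contin. Dyn. Syst.}
34:1533--1574, 2014.

\bibitem{MT} T.~Mikami and M.~Thieullen. Duality theorem for the stochastic
optimal control problem. \emph{Stochastic Process. Appl.} 116:1815--1835, 2006.

\bibitem{Nel} E.~Nelson. \emph{Dynamical Theories of Brownian Motion}. Princeton
University Press, 1967.

\bibitem{Zal} C.~Z\u{a}linescu. \emph{Convex Analysis in General Vector Spaces}.
World Scientific, 2002.

\end{thebibliography}
\end{document}
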